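\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\del}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\baselineskip=15.2pt

\title[A gradient estimate for the affine vortex equation]{A gradient estimate
and the vortex equation on affine manifolds}
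\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C07, 57N16}

\keywords{Affine manifold, vortex equation, stability, gradient estimate}


\begin{abstract}
Let $E$ be a flat vector bundle with a nonzero flat section over a compact
special affine Gauduchon manifold. We give a short, self--contained proof of the
theorem of Biswas, Loftin and Stemmler that the vortex equation on $E$ is
solvable exactly when the pair is polystable. The main step is a bound on
$h^{-1}dh$ that requires neither stability nor a bound on the metric $h$. With
it, a destabilizing subbundle is simply the kernel of a uniform limit of
metrics. The argument also proves Loftin's theorem on affine
Hermitian--Einstein metrics.
\end{abstract}

\maketitle

\section{Introduction}

A manifold $M$ is \emph{affine} if $TM$ carries a flat torsion--free connection
$D$, and \emph{special affine} if in addition some volume form $\nu$ is
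$D$--parallel. Flat complex vector bundles over such a manifold behave much like
holomorphic bundles over a complex manifold. Loftin proved in \cite{Lo09} that,
for $M$ compact with an affine Gauduchon metric, every stable flat bundle has a
Hermitian--Einstein metric. He followed the method of Uhlenbeck--Yau \cite{UY86}
and Li--Yau \cite{LY87}. A proof by the heat flow, which covers Higgs bundles
and some noncompact manifolds, was given by Shen, Zhang and Zhang \cite{SZZ19}.

The vortex equation couples the Hermitian--Einstein equation to a section $\phi$
of the bundle. On K\"ahler manifolds, Bradlow characterized its solvability by a
stability condition with a real parameter \cite{Br90}, \cite{Br91}. The affine
version is due to Biswas, Loftin and Stemmler \cite{BLS14}. They extend Loftin's
theorem to partially flat bundles over $M \times \PP^1_\CC$ and then apply the
dimensional reduction of Garc\'ia-Prada \cite{GP94}.

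The purpose of this note is to prove their result directly (see Theorem
\ref{main} and Corollary \ref{corollary}):

\begin{theorem}\label{intro}
Let $(M, D, \nu)$ be a compact connected special affine manifold of dimension
$n$, and let $g$ be an affine Gauduchon metric on it, with $(1,1)$--form
$\omega$. Let $\phi$ be a nonzero flat section of a flat complex vector bundle
$E$ over $M$. For $\tau \in \RR$, put
\[
  \widehat\tau \,=\, \frac{\tau}{2} \int_M \frac{\omega^n}{\nu} \, .
\]
The $\tau$--vortex equation has a smooth solution if and only if $(E, \phi)$ is
$\widehat\tau$--polystable.
\end{theorem}

One normalization needs correcting. In the arXiv version of \cite{BLS14}, slopes
are compared with $\widehat\tau$ in the definition of stability, but with
$\widehat\tau/n$ in the definition of polystability. We use $\widehat\tau/n$ in
both. This is forced: Remark \ref{normalization} shows that the statement is
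false without the factor $1/n$.

The proof is a continuity method with a single a priori estimate. For a solution
$h$ on the continuity path, let $A = h^{-1}dh$ in a flat frame, and let
$m = \sup |A|_h$. The degree formula for the diagonal of $E \oplus E$ gives
$\int |A|^2 \leq C(1+m)$. A Bochner formula gives $m^2 \leq C(1 + m + \int |A|^2)$.
So $m$ is bounded, however large or degenerate $h$ may be. If the metrics
diverge, then a subsequence of them or of their duals converges uniformly after
rescaling. The kernel of the limit is preserved by parallel transport, and it
contradicts stability.

Thus we need neither dimensional reduction nor an existence theorem for
Hermitian--Einstein metrics; Loftin's theorem is the case $\phi = 0$ of the
argument. We also avoid the weak $L^2_1$ subbundles, and their regularity, on
which \cite{Lo09}, \cite{SZZ19} and hence \cite{BLS14} depend. Only textbook
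linear elliptic theory is quoted.

Several ingredients come from earlier work. For $\phi = 0$, our continuity path
is the dual of the family of equations used by Wang, Yang and Yau \cite{WYY26}
in their proof of the Donaldson--Uhlenbeck--Yau theorem. Rescaling a divergent
sequence of metrics is the idea of \cite{UY86}, and the necessity of
polystability is the usual argument of \cite{Ko87}, \cite{Br91}. The Bochner
formula is a form of that of Eells and Sampson \cite{ES64}. A gradient bound
followed by a limit at infinity is familiar from the theory of harmonic metrics
\cite{Do87}, \cite{Co88}, \cite{La91}. There the bound comes from an energy
functional that decreases along the heat flow, which is not available for a
general Gauduchon metric. Our substitute is Lemma \ref{energy}. It is related to
the integral identities of \cite{Si88} and \cite{SZZ19}, but its right--hand side
does not involve the size of $h$. This lemma and the resulting Proposition
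\ref{gradient} are the new points.

\section{Preliminaries}

\subsection{Affine manifolds}

Throughout, $(M, D, \nu)$ and $g$ are as in Theorem \ref{intro}. We use local
affine coordinates $x^i$, write $\del_i = \del/\del x^i$, and sum over repeated
upper and lower indices. To absorb the factors $\frac12$ in the operators $\del$
and $\dbar$ of \cite{Lo09}, we measure all lengths with the metric $G = 4g$. Set
\[
  \Delta \,:=\, \tr_g \del\dbar \,=\, G^{ij}\del_i\del_j \, , \qquad
  \vol(M) \,:=\, \int_M \frac{\omega^n}{\nu} \, , \qquad
  d\rho \,:=\, \frac{1}{\vol(M)} \, \frac{\omega^n}{\nu} \, .
\]
In affine coordinates, $d\rho$ is a constant multiple of $\det(g)\,dx$, and the
Gauduchon condition $\del\dbar(\omega^{n-1}) = 0$ reads
$\del_i\del_j(\det(g)\,g^{ij}) = 0$. So the formal adjoint of $\Delta$ with
respect to $d\rho$ annihilates the constants, that is,
\begin{equation}\label{gauduchon}
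  \int_M \Delta f \, d\rho \,=\, 0 \qquad \text{for all } f \in C^\infty(M) \, .
\end{equation}

Besides the $W^{2,p}$ and Schauder theory, we use the local maximum principle
\cite[Theorem 9.20]{GT01}. Applied with exponent $1$ on finitely many coordinate
balls, it says that for each $a > 0$ there is a constant $C$ such that every
smooth function $w \geq 0$ on $M$ satisfies
\begin{equation}\label{meanvalue}
  \Delta w \,\geq\, -a(1+w) \quad \Longrightarrow \quad
  \sup_M w \,\leq\, C\Big(1 + \int_M w \, d\rho\Big) \, .
\end{equation}

\subsection{Flat vector bundles}

Let $(V, \nabla)$ be a flat complex vector bundle over $M$. We always compute in
local flat frames. A Hermitian metric is then a matrix $h$, with
$h(v,w) = w^\dagger h v$, where $\dagger$ is the conjugate transpose. The adjoint
of an endomorphism $u$ is $u^\ast = h^{-1}u^\dagger h$, and
$|u|^2 = \tr(uu^\ast)$. The self--adjoint endomorphisms
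\[
  A_i \,:=\, h^{-1}\del_i h
\]
define a global $\End V$--valued one--form $A = A_h$, with
$|A|^2 = G^{ij}\tr(A_iA_j)$. The \emph{extended mean curvature} of \cite{Lo09} is
$K_h = -G^{ij}\del_jA_i$. Thus
\begin{equation}\label{curvature}
  hK_h \,=\, -\Delta h + G^{ij}(\del_i h)\,h^{-1}(\del_j h) \, , \qquad
  \tr K_h \,=\, -\Delta\log\det h \, .
\end{equation}
Both $A_h$ and $K_h$ are unchanged when $h$ is multiplied by a constant. The dual
metric $h^\vee = (h^{-1})^T$ on $V^\ast$ has $A_{h^\vee} = -A_h^T$ and
$K_{h^\vee} = -K_h^T$.

Let $v \neq 0$ be parallel along a path of length $d$ from $x$ to $y$. Since
$\del_i h = hA_i$, the derivative of $\log h(v,v)$ with respect to arc length is
at most $|A|$. Hence
\begin{equation}\label{harnack}
  h(v,v)(y) \,\leq\, e^{d \, \sup|A|} \, h(v,v)(x) \, .
\end{equation}

The \emph{degree} and \emph{slope} of $V \neq 0$ are, as in \cite{Lo09} and
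\cite{BLS14},
\[
  \deg_g(V) \,=\, \frac1n \int_M (\tr K_h) \, \frac{\omega^n}{\nu} \, , \qquad
  \mu_g(V) \,=\, \frac{\deg_g(V)}{\rank(V)} \, .
\]
By \eqref{gauduchon} and \eqref{curvature}, the degree is independent of $h$ and
depends only on $\det V$. So it is additive in exact sequences and changes sign
under duality. It is convenient to rescale the slope to
\[
  \gamma(V) \,:=\, \frac{n\,\mu_g(V)}{\vol(M)}
  \,=\, \frac{1}{\rank(V)}\int_M \tr K_h \, d\rho \, .
\]

\begin{definition}
The flat bundle $V$ is \emph{stable} if $\mu_g(S) < \mu_g(V)$ for all flat
subbundles $0 \neq S \neq V$. A direct sum of stable flat bundles of one and the
same slope is \emph{polystable}.
\end{definition}

We need two standard local calculations.

\begin{lemma}\label{subbundle}
Let $S$ be a flat subbundle of $V$ over an open subset of $M$. Let $\pi$ be the
orthogonal projection onto $S$, and put $\beta = (1-\pi)A\pi$. Then
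\[
  \tr K_{h|_S} \,=\, \tr(\pi K_h) - |\beta|^2 \, .
\]
If $\beta = 0$, then $S^\perp$ is a flat subbundle.
\end{lemma}

\begin{proof}
At a given point, arrange that $G^{ij} = \delta^{ij}$, that $h$ is the identity
matrix, and that the first vectors of the flat frame span $S$. Write matrices in
the corresponding block form. By \eqref{curvature}, at that point
\[
  (K_h)_{11} \,=\, -\Delta h_{11} + \sum_i (A_i^2)_{11}
  \,=\, K_{h|_S} + \sum_i (A_i)_{21}^\dagger (A_i)_{21} \, .
\]
Taking the trace gives the formula. Now let $v$ be a local flat section of $S$
and $w$ a section of $S^\perp$. Then
$0 = \del_i (h(v,w)) = h(A_iv, w) + h(v, \del_i w)$. If $\beta = 0$, then
$A_iv \in S$, and so $\del_i w \in S^\perp$.
\end{proof}

\begin{lemma}\label{bochner}
Write $\delta_i u = \del_i u + [A_i, u]$. Then $\delta_iA_k = \del_kA_i$, and
every self--adjoint local section $u$ of $\End V$ satisfies
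\begin{equation}\label{laplacian}
  \tfrac12\,\Delta \tr(u^2) \,=\, G^{ij}\tr(u\,\del_j\delta_i u) + |\nabla u|^2 \, .
\end{equation}
\end{lemma}

\begin{proof}
Both sides of the first identity equal $h^{-1}\del_i\del_k h - A_kA_i$.
Differentiating $u = h^{-1}u^\dagger h$ gives $\delta_i u = (\del_i u)^\ast$. As
$\tr(u[A_i,u]) = 0$, we also have $\frac12\del_i\tr(u^2) = \tr(u\,\delta_i u)$.
Apply $G^{ij}\del_j$ to this equation.
\end{proof}

\section{Metrics of bounded logarithmic derivative}

Fix a flat bundle $E$ of rank $r$, a Hermitian metric $h_0$ on it, and a number
$\Lambda > 0$. Until the end of the proof of Proposition \ref{gradient}, the
letter $C$ denotes positive constants depending only on these data and on
$(M, D, g)$.

A Hermitian section $P$ of $E \otimes \overline{E}$ is locally a Hermitian matrix
which transforms like $h^{-1}$. So $Ph$ is a self--adjoint endomorphism of
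$(E, h)$, and it is semipositive if $P$ is.

\begin{proposition}\label{gradient}
Let $\lambda \in [-\Lambda, \Lambda]$, and let $P \geq 0$ be a smooth Hermitian
section of $E \otimes \overline{E}$ with $\pm\nabla_\xi P \leq \Lambda P$ for all
unit tangent vectors $\xi$. Then every smooth Hermitian metric $h$ with
\[
  K_h + Ph \,=\, \lambda \cdot \id_E
\]
satisfies $|A_h| \leq C$.
\end{proposition}

For any metric $h$ on $E$, put $m = \sup_M |A_h|$, and let
$\ell_1 \leq \dots \leq \ell_r$ be the logarithms of the eigenvalues of
$h_0^{-1}h$. By \eqref{harnack}, applied to $h$ and to $h_0$, parallel transport
along a shortest geodesic changes $h(v,v)/h_0(v,v)$ by a factor of at most
$e^{C(1+m)}$. The min--max description of eigenvalues therefore gives
\begin{equation}\label{oscillation}
  \max_M \ell_a - \min_M \ell_a \,\leq\, C(1+m) \, , \qquad 1 \leq a \leq r \, .
\end{equation}

\begin{lemma}\label{energy}
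If $K_h \leq \Lambda \cdot \id_E$, then $\int_M |A_h|^2 \, d\rho \leq C(1+m)$.
\end{lemma}

\begin{proof}
For $s \in \RR$, give $E \oplus E$ the metric $h \oplus e^s h_0$. Its mean
curvature $K_h \oplus K_{h_0}$ is bounded above by $C$. Let $\pi_s$ be the
orthogonal projection onto the diagonal. The diagonal is a flat subbundle
isomorphic to $E$, so integrating Lemma \ref{subbundle} gives
\[
  \int_M \big|(1-\pi_s)(A_h \oplus A_{h_0})\pi_s\big|^2 \, d\rho
  \,\leq\, C - r\gamma(E) \, .
\]
The norm of $0 \oplus A_{h_0}$ is bounded independently of $s$ and $h$. Hence
\begin{equation}\label{eachscale}
  \int_M |B_s|^2 \, d\rho \,\leq\, C \quad \text{for all } s \in \RR \, ,
  \qquad \text{where } B_s := (1-\pi_s)(A_h \oplus 0)\pi_s \, .
\end{equation}

We compute $B_s$ at a point $x$, in coordinates with $G^{ij}(x) = \delta^{ij}$.
Choose an $h$--orthonormal basis $v_a$ of $E_x$ with
$h_0^{-1}h\,v_a = e^{\ell_a}v_a$. The vectors $w_a = e^{(\ell_a - s)/2}v_a$ are
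orthonormal for $e^sh_0$. Put $p_a = (1 + e^{s-\ell_a})^{-1}$. Then the vectors
\[
  \big(\sqrt{p_a}\,v_a \,,\, \sqrt{1-p_a}\,w_a\big) \qquad \text{and} \qquad
  \big(\sqrt{1-p_a}\,v_a \,,\, -\sqrt{p_a}\,w_a\big)
\]
form orthonormal bases of the diagonal and of its orthogonal complement,
respectively. Consequently,
\[
  |B_s|^2 \,=\, \sum_{i,a,b} (1-p_a)\,p_b \, |h(A_iv_b, v_a)|^2 \, .
\]
If $a \leq b$ and $\ell_a(x) \leq s \leq \ell_a(x) + 1$, then
$1-p_a \geq \frac12$ and $p_b \geq p_a \geq \frac14$. Moreover, as $A_i$ is
self--adjoint, the terms with $a \leq b$ make up at least half of
$|A_h|^2 = \sum_{i,a,b} |h(A_iv_b, v_a)|^2$. So at every point of $M$,
\[
  |A_h|^2 \,\leq\, 16 \int_I |B_s|^2 \, ds \, , \qquad \text{where }
  I := \bigcup_{a=1}^r \Big[\min_M \ell_a \,,\, \max_M \ell_a + 1\Big] \, .
\]
By \eqref{oscillation}, the measure of $I$ is at most $C(1+m)$. Now integrate over
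$M$ and use \eqref{eachscale}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gradient}]
Write $A = A_h$, and work at a point $x$ with $G^{ij}(x) = \delta^{ij}$. Lemma
\ref{bochner} and the definition of $K_h$ give
\[
  G^{ij}\del_j\delta_iA_k \,=\, G^{ij}\del_k\del_jA_i
  \,=\, -\del_kK_h - (\del_kG^{ij})\,\del_jA_i \, .
\]
Apply \eqref{laplacian} to each $u = A_k$, and write
$|\nabla A|^2 = \sum_{i,k}|\del_iA_k|^2$. Since $|A|^2 = G^{kl}\tr(A_kA_l)$, we
obtain
\[
  \tfrac12\,\Delta|A|^2 \,\geq\, |\nabla A|^2 - \sum_k \tr(A_k\,\del_kK_h)
  - C|A|\,|\nabla A| - C|A|^2 \, ,
\]
where the last two terms account for the derivatives of $G$.

The equation for $h$ gives $-\del_kK_h = (\del_kP)h + PhA_k$. For each $k$ in
turn, choose the flat frame so that $h(x)$ is the identity and $A_k(x)$ is
diagonal, with entries $\alpha_a \in \RR$. Since
$|(\del_kP)_{aa}| \leq \Lambda P_{aa}$,
\[
  -\tr(A_k\,\del_kK_h) \,\geq\, \sum_a P_{aa}\big(\alpha_a^2 - \Lambda|\alpha_a|\big)
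  \,\geq\, -\frac{\Lambda^2}{4}\tr(Ph) \, .
\]
After absorbing $C|A|\,|\nabla A|$ into $|\nabla A|^2 + C|A|^2$, we find a constant
$C_1$, of the same kind as $C$, with
\[
  \Delta|A|^2 \,\geq\, -C_1\big(|A|^2 + \tr(Ph)\big) \, .
\]

To remove the last term, let $f$ be the smooth function
$\log\det(h_0^{-1}h) = \sum_a \ell_a$ minus its minimum. By \eqref{oscillation}
and \eqref{curvature},
\[
  0 \,\leq\, f \,\leq\, C(1+m) \, , \qquad
  \Delta f \,=\, \tr K_{h_0} - \tr K_h \,\geq\, \tr(Ph) - C \, .
\]
So $w = |A|^2 + C_1f$ satisfies $\Delta w \geq -C(1+w)$. Lemma \ref{energy} applies
because $P \geq 0$, and together with \eqref{meanvalue} it gives
\[
  m^2 \,\leq\, \sup_M w \,\leq\, C\Big(1 + \int_M w \, d\rho\Big) \,\leq\, C(1+m) \, .
\]
Hence $m \leq C$.
\end{proof}

Under such a bound, it is easy to describe how metrics can diverge.

\begin{proposition}\label{limit}
Let $h_0, h_1, h_2, \dots$ be Hermitian metrics on a flat bundle $V$. Suppose that
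\[
  |A_{h_j}| \,\leq\, C \, , \qquad h_jK_{h_j} \,\leq\, \lambda_jh_j + Ch_0 \, ,
  \qquad c_j \,:=\, \max_M \tr(h_0^{-1}h_j) \,\longrightarrow\, \infty \, ,
\]
where $C$ is independent of $j$ and the real numbers $\lambda_j$ converge to
$\lambda_\infty$. Then a subsequence of $h_j/c_j$ converges uniformly to a
semipositive form $h_\infty \neq 0$. The kernel of $h_\infty$ is a flat subbundle
$S \neq V$, and $\gamma(V/S) \leq \lambda_\infty$.
\end{proposition}

\begin{proof}
The forms $h_j/c_j$ are bounded by $h_0$, and their first derivatives are bounded
because $|A_{h_j}| \leq C$. By the Arzel\`a--Ascoli theorem a subsequence converges
uniformly, and the limit has $\max_M \tr(h_0^{-1}h_\infty) = 1$. The inequality
\eqref{harnack} passes to the limit, so parallel transport preserves the kernel of
$h_\infty$. This kernel is therefore a flat subbundle $S \neq V$, and $h_\infty$
induces a continuous metric on $V/S$.

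Let $r'$ be the rank of $V/S$. Choose a smooth metric $h'$ on $V/S$, and consider
the continuous function $f = \log\det((h')^{-1}h_\infty)$ on $M$. Near any point,
choose a local flat complement $W \cong V/S$ of $S$. Then $f$ is the locally
uniform limit of the functions $f_j = \log\det((h')^{-1}c_j^{-1}h_j|_W)$. Since
$h_\infty$ is definite on $W$, we have $h_0 \leq o(1)\,h_j$ on $W$, locally
uniformly. Lemma \ref{subbundle} and the hypothesis on $K_{h_j}$ now give
\[
  \tr K_{h'} - \Delta f_j \,=\, \tr K_{h_j|_W} \,\leq\, r'\lambda_j + o(1) \, .
\]
Hence $\tr K_{h'} - \Delta f \leq r'\lambda_\infty$ in the sense of distributions,
near every point and therefore on $M$. Pair this inequality with the constant
function $1$, using the measure $d\rho$. The term $\Delta f$ contributes nothing by
\eqref{gauduchon}, and we get $\gamma(V/S) \leq \lambda_\infty$.
\end{proof}

\section{The continuity method}

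A \emph{flat pair} $(E, \phi)$ consists of a flat complex vector bundle over $M$
and a nonzero flat section of it.

\begin{definition}\label{stability}
Let $(E, \phi)$ be a flat pair and $\widehat\tau \in \RR$.
\begin{enumerate}
\item[(i)] The pair is \emph{$\widehat\tau$--stable} if
\begin{itemize}
\item $\mu_g(S) < \widehat\tau/n$ for all flat subbundles $S \neq 0$, including
$S = E$, and
\item $\mu_g(E/S) > \widehat\tau/n$ for all flat subbundles $S \neq E$ containing
$\phi$.
\end{itemize}
\item[(ii)] The pair is \emph{$\widehat\tau$--polystable} if there is a flat
splitting $E = E' \oplus E''$ in which $\phi$ lies in $E'$, the pair $(E', \phi)$
is $\widehat\tau$--stable, and $E''$ is zero or polystable of slope
$\widehat\tau/n$.
\end{enumerate}
\end{definition}

\begin{definition}
The \emph{$\tau$--vortex equation} for a Hermitian metric $h$ on $E$ is
\begin{equation}\label{vortex}
  K_h + \frac12\,\phi\circ\phi^\ast \,=\, \frac{\tau}{2}\,\id_E \, ,
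  \qquad \text{where } \phi^\ast = h(\,\cdot\,, \phi) = \phi^\dagger h \, .
\end{equation}
\end{definition}

From now on, $r = \rank(E)$, $\lambda = \tau/2$ and
$\widehat\tau = \lambda\vol(M)$. Comparing $\mu_g$ with $\widehat\tau/n$ is then
the same as comparing $\gamma$ with $\lambda$. In order to handle the summand
$E''$ at the same time, we allow $\phi$ to vanish.

\begin{theorem}\label{main}
Let $\phi$ be a flat section of a flat bundle $E$ over $M$. Assume that either
\begin{enumerate}
\item[(a)] $\phi \neq 0$ and $(E, \phi)$ is $\widehat\tau$--stable, or
\item[(b)] $\phi = 0$ and $E$ is stable with $\gamma(E) = \lambda$.
\end{enumerate}
Then \eqref{vortex} has a smooth solution.
\end{theorem}

Choose any metric $h_0$ on $E$, and take $N > 0$ so large that the Hermitian
section
\[
  Q \,:=\, \big((\lambda + N)\id_E - K_{h_0}\big)h_0^{-1} - \tfrac12\,\phi\phi^\dagger
\]
of $E \otimes \overline{E}$ is positive definite. For $0 \leq t \leq 1$, consider
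the equation
\begin{equation}\label{path}
  K_h + P_th \,=\, \lambda_t\cdot\id_E \, , \qquad
  P_t \,:=\, \tfrac12\,\phi\phi^\dagger + tQ \, , \qquad
  \lambda_t \,:=\, \lambda + tN \, .
\end{equation}
At $t = 1$ it is solved by $h_0$, and at $t = 0$ it is \eqref{vortex}. By
\eqref{curvature}, it is equivalent to
\begin{equation}\label{system}
  -\Delta h + G^{ij}(\del_ih)\,h^{-1}(\del_jh) + hP_th - \lambda_th \,=\, 0 \, .
\end{equation}
Let $T$ be the set of $t \in (0,1]$ for which there is a smooth solution.

\begin{proposition}\label{open}
The set $T$ is open in $(0,1]$.
\end{proposition}

\begin{proof}
For fixed $0 < \alpha < 1$, the left--hand side of \eqref{system} is a smooth map
from pairs $(t, h)$, with $h$ a $C^{2,\alpha}$ metric, to $C^{0,\alpha}$ Hermitian
forms. At a smooth solution, its derivative in $h$ has the same principal symbol
as a connection Laplacian, so it is Fredholm of index zero.

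Let $hu$, with $u$ self--adjoint, lie in the kernel of this derivative. The
variation of $A_i$ in the direction $hu$ is $\delta_iu$, so \eqref{path} gives
$G^{ij}\del_j\delta_iu = P_thu$. By \eqref{laplacian},
\[
  \tfrac12\,\Delta\tr(u^2) \,\geq\, \tr(P_th\,u^2) \, .
\]
For $t > 0$, the endomorphism $P_th$ is positive definite, and so integration over
$M$ yields $u = 0$. The implicit function theorem now provides solutions for
nearby $t$. They are smooth by Schauder theory.
\end{proof}

\begin{proposition}\label{closed}
Assume {\rm (a)} or {\rm (b)}. If $t \in [0,1]$ is the limit of a sequence
$t_j \in T$, then \eqref{path} has a smooth solution at $t$.
\end{proposition}

\begin{proof}
Let $h_j$ be a solution at $t_j$, for $j \geq 1$. We pass to subsequences without
comment. Choose $\Lambda \geq |\lambda| + N$ with $\pm\nabla_\xi Q \leq \Lambda Q$
for all unit vectors $\xi$. Since $\phi$ is flat, every $P_{t_j}$ satisfies the
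hypothesis of Proposition \ref{gradient}. Thus $|A_{h_j}| \leq C$, with $C$
independent of $j$. Integrating the trace of \eqref{path} gives
\begin{equation}\label{trace}
  \int_M \Big(\tfrac12\,h_j(\phi,\phi) + t_j\tr(Qh_j)\Big)\,d\rho
  \,=\, r\big(\lambda - \gamma(E) + t_jN\big) \, .
\end{equation}
In case (b), this becomes
\begin{equation}\label{traceb}
  \int_M \tr(Qh_j)\,d\rho \,=\, rN \, .
\end{equation}

\emph{The metrics $h_j$ are bounded above.} Suppose not. Since
$K_{h_j} \leq \lambda_{t_j}\id_E$, Proposition \ref{limit} gives a limit
$h_\infty = \lim h_j/c_j \neq 0$, whose kernel $S \neq E$ satisfies
$\gamma(E/S) \leq \lambda_t$. In case (b), dividing \eqref{traceb} by $c_j$ shows
that $\int_M\tr(Qh_\infty)\,d\rho = 0$, which is impossible because $Q > 0$. In case
(a), dividing \eqref{trace} by $c_j$ shows that
\[
  \int_M \Big(\tfrac12\,h_\infty(\phi,\phi) + t\tr(Qh_\infty)\Big)\,d\rho \,=\, 0 \, .
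\]
So $t = 0$ and $\phi$ lies in $S$. Then $\gamma(E/S) \leq \lambda$ contradicts the
second stability condition.

\emph{The dual metrics $h_j^\vee$ are bounded above.} Suppose not. They satisfy
$|A_{h_j^\vee}| \leq C$ and
\[
  h_j^\vee K_{h_j^\vee} \,=\, P_{t_j}^T - \lambda_{t_j}h_j^\vee
  \,\leq\, -\lambda_{t_j}h_j^\vee + Ch_0^\vee \, .
\]
Proposition \ref{limit} gives a rescaled limit whose kernel $S \neq E^\ast$ has
$\gamma(E^\ast/S) \leq -\lambda_t$. The annihilator $F = (E^\ast/S)^\ast$ of $S$ is
then a nonzero flat subbundle of $E$ with $\gamma(F) \geq \lambda_t \geq \lambda$.
In case (a), this contradicts the first stability condition. In case (b),
stability forces $F = E$, so $S = 0$ and the rescaled limit is positive definite.
But then $h_j \to 0$ uniformly, contradicting \eqref{traceb}.

We now know that $h_j$, $h_j^{-1}$ and $\nabla h_j$ are uniformly bounded. By
\eqref{system}, so is $\Delta h_j$. The $W^{2,p}$ estimates, applied to each matrix
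entry, bound $h_j$ in $C^{1,\alpha}$, and the Schauder estimates then bound all
derivatives. A subsequence converges smoothly to a solution at $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $T$ contains $1$, and it is open and closed in $(0,1]$ by Propositions
\ref{open} and \ref{closed}. So $T = (0,1]$. Proposition \ref{closed} with $t = 0$
gives a solution of \eqref{vortex}.
\end{proof}

Together with Lemma \ref{subbundle}, this yields Theorem \ref{intro}.

\begin{corollary}\label{corollary}
A flat pair $(E, \phi)$ on $M$ has a smooth solution of the $\tau$--vortex equation
if and only if it is $\widehat\tau$--polystable.
\end{corollary}

\begin{proof}
If the pair is polystable, apply Theorem \ref{main} to $(E', \phi)$ and to each
stable summand of $E''$. The orthogonal sum of the resulting metrics solves
\eqref{vortex}.

Conversely, let $h$ solve \eqref{vortex}. For a flat subbundle $S \neq 0$,
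integrating Lemma \ref{subbundle} gives
\begin{equation}\label{sub}
  \rank(S)\big(\lambda - \gamma(S)\big)
  \,=\, \int_M \Big(\tfrac12\,|\pi\phi|^2 + |\beta|^2\Big)\,d\rho \, .
\end{equation}
If $S \neq E$ contains $\phi$, we subtract the same formula for $E$ and get
\begin{equation}\label{quotient}
  \rank(E/S)\big(\gamma(E/S) - \lambda\big) \,=\, \int_M |\beta|^2\,d\rho \, .
\end{equation}
Among the orthogonal flat splittings $E = E' \oplus E''$ with $\phi$ in $E'$, where
$E'' = 0$ is allowed, choose one with $E'$ of least rank. The restrictions of $h$
solve \eqref{vortex} for $(E', \phi)$ and for $(E'', 0)$, so the two formulas apply
to these as well.

If $(E', \phi)$ were not $\widehat\tau$--stable, then \eqref{sub} or
\eqref{quotient} would vanish for some $S \subset E'$. By Lemma \ref{subbundle},
$E' = S \oplus S^\perp$ would be a flat splitting, with $\phi$ in $S^\perp$ in the
first case and in $S$ in the second. In both cases the summand containing $\phi$
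has smaller rank than $E'$, contrary to our choice.

Finally, suppose $E'' \neq 0$. By \eqref{sub}, $\gamma(E'') = \lambda$, every
nonzero flat subbundle $S \subset E''$ has $\gamma(S) \leq \lambda$, and equality
implies that $E'' = S \oplus S^\perp$ is a flat splitting. Induction on the rank
shows that $E''$ is polystable.
\end{proof}

\begin{remark}\label{normalization}
The factor $1/n$ in Definition \ref{stability}(i) cannot be omitted. Let
$B = \left(\begin{smallmatrix} 2 & 1 \\ 1 & 1 \end{smallmatrix}\right)$, and let $M$
be the quotient of $\RR^2 \times \RR \times \RR$ by the group generated by the
volume--preserving affine maps
\[
  (x,y,z) \,\longmapsto\, (x+k,\, y,\, z) \, , \quad (Bx,\, y,\, z+1) \, , \quad
  (x,\, y+1,\, z+y+\tfrac12) \, , \qquad k \in \ZZ^2 \, .
\]
Replacing $z$ by $s = z - y^2/2$ identifies $M$ with the product of a circle and the
mapping torus of $B$. Take any affine Gauduchon metric on $M$; one exists by
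\cite[Theorem 5]{Lo09}.

Let $\xi \neq 0$ be a linear function of $x$ with $\xi\circ B = b\,\xi$, where
$b > 1$. The span of the functions $1$ and $\xi$ is invariant under the group, so it
defines a flat bundle $E$ of rank two with flat section $\phi = 1$. The translations
in $x$ act unipotently and nontrivially, so $\CC\phi$ is the only flat line
subbundle. The metric $|\xi|^2 = b^{2s}$ on $E/\CC\phi$ has mean curvature
$2(\log b)\,G^{yy} > 0$. Thus $d := \deg_g(E/\CC\phi) > 0$ and $\mu_g(E) = d/2$.

For $\widehat\tau = 3d/4$, the inequalities of Definition \ref{stability}(i) hold
with $\widehat\tau$ in place of $\widehat\tau/n$. But by \eqref{sub} with $S = E$, a
solution of \eqref{vortex} would force $d/2 < \widehat\tau/4$, which is false.
\end{remark}

\end{document}
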